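\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\up}{\mathbin{\uparrow}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{top}

\title{Short proofs of the Feigin--Tipunin and simplicity theorems for shift systems}
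\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Li and Sugimoto on shift systems. The Feigin--Tipunin construction and the Borel--Weil--Bott-type theorem are reduced to line bundles on $\mathbf{P}^1$. The simplicity theorem for multiplet W-(super)algebras is reduced to the leading coefficient of a lattice vertex operator. Neither Kazhdan--Lusztig polynomials nor exactness of Drinfeld--Sokolov reduction is used, so the case of $\osp(1|2r)$ becomes unconditional. We also show that the converse in the first theorem needs a nondegeneracy hypothesis, and verify it for the free field systems.
\end{abstract}

\maketitle

\section{Introduction}

Logarithmic conformal field theories of higher rank are hard to describe by generators and relations. Feigin--Tipunin \cite{FT} proposed to realize them as spaces of sections of bundles of lattice vertex algebras over a flag variety $G/B$. For simply-laced $\g$, Sugimoto established this construction \cite{Sug} and proved that the modules attached to the fundamental alcove are simple \cite{Sug2}. Li--Sugimoto \cite{LS} isolated the underlying axioms under the name \textit{shift system}, and extended these results to all simple Lie algebras and, conditionally, to $\osp(1|2r)$. Here we give shorter proofs of both main theorems of \cite{LS}.

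Part \ref{part1} concerns an abstract shift system (Definition \ref{def:shift}), a family of $B$-modules $V_\lambda$ linked by short screening operators $Q_{i,\lambda}$. We abbreviate $H^n(G\times_BM)$ to $H^n(M)$ and write $\ev$ for evaluation at the base point.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{LS}}]\label{thm1}
Let $(\Lambda,\uparrow,\{V_\lambda\})$ be a shift system and $\lambda\in\Lambda$.
\begin{enumerate}
\item \textbf{(Feigin--Tipunin construction)}
The map $\ev\colon H^0(V_\lambda)\to V_\lambda$ is injective. Its image is the largest $G$-submodule of $V_\lambda$ and lies in $K=\bigcap_{i\in I}\ker Q_{i,\lambda}$. The image equals $K$ if
\begin{equation}\tag{weak}\label{weak}
\sigma_j*\lambda=\lambda\quad\text{or}\quad(\sigma_j\up\lambda,\alpha_i^\vee)=-\delta_{ij}\qquad\text{for all }i,j\in I.
\end{equation}
Conversely, if the image equals $K$ and $\lambda$ is nondegenerate (Definition \ref{def:nondeg}), then \eqref{weak} holds.
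\item \textbf{(Borel--Weil--Bott-type theorem)}
Let $w_0=\sigma_{i_\ell}\cdots\sigma_{i_1}$ be a reduced expression such that
\begin{equation}\tag{strong}\label{strong}
(\sigma_{i_t}\cdots\sigma_{i_1}\up\lambda,\alpha_{i_{t+1}}^\vee)=0\qquad(0\le t<\ell).
\end{equation}
Then there are natural $G$-isomorphisms $H^n(V_\lambda)\simeq H^{n+\ell}(V_{w_0*\lambda}(w_0\up\lambda))$.
\end{enumerate}
\end{theorem}

In \cite{LS} the converse in (1) is stated without nondegeneracy, and in that form it is false (Example \ref{ex}). Nondegeneracy is assumed tacitly in the proof given there. We check that it always holds in the free field systems (Corollary \ref{cor:nondeg}), so for them the equivalence holds exactly as in \cite{Sug,LS}.

Part \ref{part2} concerns these free field systems, which are built on the lattice $\sqrt pQ$. Let $r$ be the rank of $\g$, let $r^\vee$ be its lacing number, and let $m\ge1$. There are two cases:
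\begin{align*}
\text{(I)}\quad&p=r^\vee m,&&k=\tfrac1p-h^\vee,&&\check k=m-{}^Lh^\vee;\\
\text{(II)}\quad&p=2m-1,\ \g=B_r,&&k=\tfrac1{2p}-r-\tfrac12,&&\check k=m-r-1.
\end{align*}
The multiplet W-(super)algebra is $A=H^0(V_0)$. Put $\cW_0=A^G$ and $\cW_{\lambda,\beta}=\Hom_G(L_\beta,H^0(V_\lambda))$. The latter is denoted $\cW_{-\alpha+\lambda}$ in \cite{LS}, where $\beta=\alpha+\lambda^\bullet$. The remaining notation is in Section \ref{sec:setting}.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{LS}}]\label{thm2}
Consider the shift system of case \textup{(I)} or \textup{(II)}.
\begin{enumerate}
\item We have $\cW_0\simeq\bW^k(\g)\simeq\bW^{\check k}({}^L\g)$ in case \textup{(I)}, and $\cW_0\simeq\bW^k(\osp(1|2r))\simeq\bW^{\check k}(\osp(1|2r))$ in case \textup{(II)}.
\item Suppose that $(x_\lambda,{}^L\theta)\le1$, where ${}^L\theta$ is the highest coroot. Then $H^0(V_\lambda)$ is a simple $A$-module, and $\cW_{\lambda,\beta}$ is a simple $\cW_0$-module for every dominant $\beta\in\lambda^\bullet+Q$.
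\item In case \textup{(I)}, for $\lambda,\beta$ as in \textup{(2)}, the Arakawa--Frenkel modules $\mathbf T^{1/p}_{\beta,p\lambda_\bullet}$ and $\check{\mathbf T}^m_{p\lambda_\bullet,\beta}$ are both isomorphic to $\cW_{\lambda,\beta}$.
\end{enumerate}
\end{theorem}

The proof of (2) in \cite{Sug2,LS} treats $\lambda_\bullet=0$ first. It reaches the other $\lambda$ through the affine Kazhdan--Lusztig formula and the exactness of the $+$-reduction. In case (II), \cite{LS} assumes this exactness as a conjecture and also requires $\lambda^\bullet=0$. We treat all $\lambda$ at once and need neither assumption. The point is that \textit{every nonzero $A$-submodule of a lattice module contains all sufficiently dominant lattice vectors} (Lemma \ref{lem:key}). By duality, a submodule of $H^0(V_\lambda)$ and its annihilator then cannot both be nonzero.

Several of the ideas are borrowed. Lemmas \ref{lem:inj} and \ref{lem:ext} are forms of results of Cline--Parshall--Scott \cite{CPS} on minimal parabolic subgroups. Theorem \ref{thm1}(2) follows Demazure's method \cite{De}, as do \cite{FT,Sug,LS}. The use of Serre duality is from \cite{Sug2}. Our simplicity argument imitates the modular case \cite[II.5]{Jan}, and a footnote in \cite{LS} asks for such an argument. The passage to multiplicity spaces is quantum Galois theory \cite{DM,DLM}. The reduction of screening kernels to rank one is due to Feigin--Frenkel \cite[Chapter 15]{FB}. From \cite{LS} we take only the definitions and the two free field systems, which are the standing hypothesis of Theorem \ref{thm2}.

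\part{Shift system}\label{part1}

\subsection{Preliminaries on induction}

Let $G$ be a simply connected simple complex group with Lie algebra $\g$, and let $B$ be its negative Borel subgroup. We write $P\supseteq Q$ for the weight and root lattices, $P_+$ for the dominant weights, and $L_\beta$ for the simple $G$-module of highest weight $\beta$. To $i\in I$ belong a simple root $\alpha_i$, a fundamental weight $\varpi_i$, a reflection $\sigma_i\in W$, Chevalley generators $e_i,h_i,f_i$, and a minimal parabolic subgroup $P_i\supset B$. Put $\sigma\circ\beta=\sigma(\beta+\rho)-\rho$.

Representations of these groups are rational. For a $B$-module $M$, let $M^\beta$ be its weight spaces and $M(\mu)=M\otimes\C_\mu$. A \textit{$G$-submodule} of $M$ is a $B$-submodule on which the action extends to $G$, and likewise for $P_i$. Elements of $H^0(M)$ are regular maps $s\colon G\to M$ with $s(gb)=b^{-1}s(g)$, and $\ev(s)=s(1)$. Replacing $G$ by $P_i$ defines $\ind_iM$. We use three standard facts \cite{Jan}.
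\begin{enumerate}
\item[(F1)] A $B$-map from a $G$-module to $M$ is a $G$-map to $H^0(M)$ followed by $\ev$. The same holds for $P_i$ and $\ind_iM$.
\item[(F2)] If $M$ is a $P_i$-module and $d=(\mu,\alpha_i^\vee)$, then $P_i\times_BM(\mu)\simeq M\otimes\cO(d)$ on $P_i/B=\mathbf P^1$. Thus $\ind_iM(\mu)=0$ for $d<0$. For $d=0$, $M(\mu)$ is a $P_i$-module and $\ev$ identifies $\ind_iM(\mu)$ with it.
\item[(F3)] If $M$ is a $P_i$-module, then $H^\bullet(M(\mu))=0$ when $(\mu,\alpha_i^\vee)=-1$, and $H^n(M)\simeq H^{n+1}(M(-\alpha_i))$.
\end{enumerate}
Fact (F3) is the projection formula for the $\mathbf P^1$-bundle $\pi\colon G/B\to G/P_i$, whose relative canonical bundle is $\cO(-\alpha_i)$. Indeed $G\times_BM=\pi^*E$ for a bundle $E$, and both sides of the isomorphism are $H^n(G/P_i,E)$. Since $\End(\pi^*E)=\End(E)$, this isomorphism commutes with all $\cO$-linear endomorphisms of $G\times_BM$.

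\begin{lemma}\label{lem:inj}
If $\ev\colon\ind_iM\to M$ is injective for all $i$, then so is $\ev\colon H^0(M)\to M$.
\end{lemma}
\begin{proof}
If $s(g)=0$, then $h\mapsto s(gh)$ is an element of $\ind_iM$ killed by $\ev$, so $s$ vanishes on $gP_i$. Hence the zero set of $s$ is stable under right multiplication by the groups $P_i$, which generate $G$.
\end{proof}

\begin{lemma}\label{lem:ext}
If the $B$-action on a finite-dimensional module $M$ extends to every $P_i$, then it extends to $G$.
\end{lemma}
\begin{proof}
Each of Serre's relations for $\g$ holds inside some $\operatorname{Lie}P_i$, except $(\ad e_i)^{1-c}e_j=0$ for $i\ne j$ and $c=(\alpha_j,\alpha_i^\vee)$. This one holds because, in the finite-dimensional $\mathfrak{sl}_2$-module $\End M$, the vector $e_j$ has weight $c$ and is killed by $\ad f_i$.
\end{proof}

\subsection{Shift system}

\begin{definition}[\cite{LS}]\label{def:shift}
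A \textit{shift system} consists of a set $\Lambda$ with a $W$-action $*$, a map $\uparrow\colon W\times\Lambda\to P$, and $B$-modules $V_\lambda$ $(\lambda\in\Lambda)$ graded by finite-dimensional $B$-submodules, subject to the following axioms.
\begin{enumerate}
\item[(a)] $\sigma_i\sigma\up\lambda=\sigma_i(\sigma\up\lambda)+\sigma_i\up(\sigma*\lambda)$.
\item[(b)] $(\sigma\up\lambda,\alpha_i^\vee)\ge0$ whenever $l(\sigma_i\sigma)>l(\sigma)$.
\item[(c)] If $\sigma_i*\lambda=\lambda$, then $\sigma_i\up\lambda=-\alpha_i$ and $V_\lambda$ is a $P_i$-module. We put $W_{i,\lambda}=V_\lambda$ and $Q_{i,\lambda}=0$.
\item[(d)] If $\sigma_i*\lambda\ne\lambda$, then $(\sigma_i\up\lambda,\alpha_i^\vee)=-1$. There are $P_i$-submodules $W_{i,\lambda}\subseteq V_\lambda$ and exact sequences of $B$-modules
\begin{equation}\label{felder}
0\to W_{i,\lambda}\to V_\lambda\xrightarrow{Q_{i,\lambda}}W_{i,\sigma_i*\lambda}(\sigma_i\up\lambda)\to0.
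\end{equation}
\end{enumerate}
\end{definition}

Applying (F2) to (c) and to \eqref{felder} gives
\begin{equation}\label{ind}
\ev\colon\ind_iV_\lambda(\mu)\xrightarrow{\ \sim\ }W_{i,\lambda}(\mu)\qquad\text{whenever }(\mu,\alpha_i^\vee)=0.
\end{equation}
In particular $W_{i,\lambda}$ is a graded $P_i$-module.

\begin{definition}\label{def:nondeg}
We call $\lambda$ \textit{nondegenerate} if, for each $j$ with $\sigma_j*\lambda\ne\lambda$, the space $Q_{j,\lambda}(\bigcap_{i\ne j}W_{i,\lambda})$ contains $L(\sigma_j\up\lambda)$ for some nonzero $G$-submodule $L$ of $V_{\sigma_j*\lambda}$.
\end{definition}

The proof of the converse in \cite{LS} picks a nonzero highest weight vector of $V_{\sigma_j*\lambda}$, and treats a preimage of it as a highest weight vector for all $\alpha_i$ with $i\ne j$. The existence of such vectors gives the condition above, but does not follow from the axioms.

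\subsection{Feigin--Tipunin construction}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Injectivity follows from \eqref{ind} and Lemma \ref{lem:inj}. By (F1) the image contains every $G$-submodule. As $\ev$ factors through the restriction $H^0(V_\lambda)\to\ind_iV_\lambda$, the image is a $P_i$-submodule of each $W_{i,\lambda}$. In particular it lies in $K$.

Assume \eqref{weak}, and let $j\ne i$ with $\sigma_j*\lambda\ne\lambda$. By (F1), the restriction of $Q_{j,\lambda}$ to $W_{i,\lambda}$ is a $P_i$-map into $\ind_iV_{\sigma_j*\lambda}(\sigma_j\up\lambda)$ followed by $\ev$. This $\ev$ is injective by \eqref{ind}, so the kernel $W_{i,\lambda}\cap W_{j,\lambda}$ is $P_i$-stable. Hence $K$ is $P_i$-stable for every $i$. By Lemma \ref{lem:ext}, applied in each degree, $K$ is a $G$-submodule and so equals the image.

Conversely, suppose that the image is $K$ and that $\lambda$ is nondegenerate. Let $j\ne i$ with $\sigma_j*\lambda\ne\lambda$, and put $\mu=\sigma_j\up\lambda$. Then $W_{i,\lambda}/K$ is a $P_i$-module, and
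\[
L(\mu)\subseteq Q_{j,\lambda}\Big(\bigcap_{t\ne j}W_{t,\lambda}\Big)\simeq\Big(\bigcap_{t\ne j}W_{t,\lambda}\Big)\Big/K\subseteq W_{i,\lambda}/K.
\]
By (F1), $\ind_i\big((W_{i,\lambda}/K)(-\mu)\big)\ne0$, so $(\mu,\alpha_i^\vee)\le0$ by (F2). Axiom (b) gives equality. The case $i=j$ of \eqref{weak} is part of (d).
\end{proof}

\begin{example}\label{ex}
Nondegeneracy cannot be dropped, even if all $V_\lambda$ are nonzero. Let $\g=\mathfrak{sl}_3$, and let both simple reflections exchange the two elements of $\Lambda=\{+,-\}$. Put $x_-=\rho/3$, $x_+=2\rho/3$ and $\sigma\up\lambda=\sigma x_\lambda-x_{\sigma*\lambda}$. For $\{i,j\}=\{1,2\}$ we get $\sigma_i\up{-}=-\varpi_i$ and $\sigma_i\up{+}=\varpi_j-\varpi_i$. The axioms hold for
\begin{align*}
V_+&=\C_0\oplus\C_{-\varpi_1}\oplus\C_{-\varpi_2},&W_{i,+}&=\C_0\oplus\C_{-\varpi_j},\\
V_-&=\C_{-\varpi_1}\oplus\C_{-\varpi_2}\oplus\C_{-\rho},&W_{i,-}&=\C_{-\varpi_j}.
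\end{align*}
At $\lambda=+$ the condition \eqref{weak} fails, yet $K=\C_0=\ev H^0(V_+)$.
\end{example}

\subsection{Borel--Weil--Bott-type theorem}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Let $\nu\in\Lambda$ and $(\mu,\alpha_i^\vee)=0$. Put $\nu'=\sigma_i*\nu$ and $\mu'=\mu+\sigma_i\up\nu$. We claim that
\begin{equation}\label{step}
H^n(V_\nu(\mu))\simeq H^{n+1}(V_{\nu'}(\mu')).
\end{equation}
If $\nu'=\nu$, this follows from (c) and (F3). Otherwise, (a) gives $1\up\nu=0$ and then $\sigma_i\up\nu+\sigma_i\up\nu'=-\alpha_i$. So \eqref{felder} yields exact sequences
\begin{gather*}
0\to W_{i,\nu}(\mu)\to V_\nu(\mu)\to W_{i,\nu'}(\mu')\to0,\\
0\to W_{i,\nu'}(\mu')\to V_{\nu'}(\mu')\to W_{i,\nu}(\mu-\alpha_i)\to0.
\end{gather*}
By (F3), $W_{i,\nu'}(\mu')$ has no cohomology, and both sides of \eqref{step} are $H^n(W_{i,\nu}(\mu))$.

Now take $(\nu,\mu)=(\sigma*\lambda,\sigma\up\lambda)$ with $\sigma=\sigma_{i_t}\cdots\sigma_{i_1}$ and $i=i_{t+1}$. Then $\mu'=\sigma_i\sigma\up\lambda$ by (a) and \eqref{strong}. Composing the $\ell$ isomorphisms \eqref{step} proves the theorem.
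\end{proof}

By construction, the isomorphism commutes with any family of $\cO$-linear endomorphisms of the bundles $G\times_BV_\nu$ that commutes with the $Q_{i,\nu}$.

\subsection{Weyl-type character formula}

Since $\dim G/B=\ell$, the condition \eqref{strong} implies $H^{>0}(V_\lambda)=0$. Additivity of the Euler characteristic and Bott's theorem for line bundles then give, for $\beta\in P_+$, the graded dimension
\begin{equation}\label{weyl}
\ch\Hom_G(L_\beta,H^0(V_\lambda))=\sum_{\sigma\in W}(-1)^{l(\sigma)}\ch V_\lambda^{\sigma\circ\beta}.
\end{equation}

\part{Application to vertex operator superalgebras}\label{part2}

\section{Shift systems and free field algebras}

\subsection{The setting}\label{sec:setting}

We recall the two systems of \cite[Section 2]{LS}. Their sequences \eqref{felder} come from the rank one results of \cite{AM,AM1}. Long roots have squared length $2$. In case (I) put $x=\rho^\vee/p$ and $F=\C$. In case (II) put $x=\rho/p$, and let $F$ be the vertex superalgebra of one free fermion $\phi(z)=\sum_{t\in\frac12+\mathbb Z}\phi_tz^{-t-1/2}$.

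Let $\Lambda=\frac1pQ^*/Q$, with $\sigma*\lambda=\sigma(\lambda+x)-x$. Write $\lambda=-\lambda^\bullet+\lambda_\bullet$, where $\lambda^\bullet\in P$ is zero or minuscule and $x_\lambda:=\lambda_\bullet+x$ satisfies $0<(x_\lambda,\alpha_i^\vee)\le1$ for all $i$. Thus $\sigma_i$ fixes $\lambda$ exactly when $(x_\lambda,\alpha_i^\vee)=1$. Set
\[
\sigma\up\lambda=\sigma x_\lambda-x_{\sigma*\lambda},\qquad
V_\lambda=\bigoplus_{\beta\in\lambda^\bullet+Q}V_\lambda^\beta,\qquad
V_\lambda^\beta=M(\sqrt p(\lambda_\bullet-\beta))\otimes F,
\]
where $M(\mu)$ is the Heisenberg Fock module generated by $e^\mu$. The $V_\lambda$ are all the irreducible modules of $V_0=V_{\sqrt pQ}\otimes F$.

The element $f_i$ acts as the zero mode of $e^{\sqrt p\alpha_i}$, except that in case (II) $f_r$ is the zero mode of $e^{\sqrt p\alpha_r}\otimes\phi$, where $\alpha_r$ is short. Hence the products $V_0\otimes V_\lambda\to V_\lambda$ are $B$-maps. The conformal vector $\omega$ is $B$-invariant, and \textit{degree} means eigenvalue of $L_0$. The lowest degree in $V_\lambda^\beta$ is
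\[
d_\lambda(\beta)=\tfrac p2|\beta+\rho-x_\lambda|^2-\tfrac p2|\rho-x|^2,
\]
and it occurs only on the line through $v_{\lambda,\beta}=e^{\sqrt p(\lambda_\bullet-\beta)}\otimes\mathbf1$. Expanding the square gives
\begin{equation}\label{deg}
d_{\sigma_i*\lambda}(\beta-\sigma_i\up\lambda)=d_\lambda(\sigma_i\circ\beta)=d_\lambda(\beta)+p(\beta+\rho,\alpha_i^\vee)(x_\lambda,\alpha_i).
\end{equation}

Each nonzero $Q_{i,\lambda}$ is the integral, over a closed twisted cycle, of a product of copies of a screening current $S_i(z)$. Signs are chosen so that $S_i(z)$ is local with respect to $V_0$, and $Q_{i,0}$ is its residue. For $a\in\ker Q_{i,0}$ the commutator $[a_{(n)},S_i(z)]$ is a total derivative. So $Q_{i,\lambda}$ commutes with all such $a_{(n)}$, and in particular it preserves degrees.

\subsection{Lattice vectors}

\begin{lemma}\label{lem:hw}
For dominant $\beta\in\lambda^\bullet+Q$, the vector $v_{\lambda,\beta}$ is the highest weight vector of a $G$-submodule $L_\beta\subseteq V_\lambda$.
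\end{lemma}
\begin{proof}
By \eqref{deg} we have $d_\lambda(\sigma_i\circ\beta)>d_\lambda(\beta)$, so $f_i^{(\beta,\alpha_i^\vee)+1}v_{\lambda,\beta}=0$ for all $i$. These are the defining relations of the $B$-module $L_\beta$. Now apply (F1) and Theorem \ref{thm1}(1).
\end{proof}

\begin{corollary}\label{cor:nondeg}
In cases \textup{(I)} and \textup{(II)}, every $\lambda$ is nondegenerate.
\end{corollary}
\begin{proof}
Let $\sigma_j*\lambda\ne\lambda$. Choose $\gamma\in\lambda^\bullet+Q$ such that $\beta=\gamma-\sigma_j\up\lambda$ is dominant and $(\gamma,\alpha_i^\vee)\gg(\gamma,\alpha_j^\vee)$ for all $i\ne j$. By Lemma \ref{lem:hw} and \eqref{felder}, $v_{\sigma_j*\lambda,\beta}=Q_{j,\lambda}w$ for some $w\in V_\lambda^\gamma$ of degree $d_\lambda(\sigma_j\circ\gamma)$. For $i\ne j$ this degree is less than $d_{\sigma_i*\lambda}(\gamma-\sigma_i\up\lambda)$ by \eqref{deg}, so $Q_{i,\lambda}w=0$. Take for $L$ the $B$-module generated by $v_{\sigma_j*\lambda,\beta}$.
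\end{proof}

\subsection{The action of the multiplet algebra}

Identify $A$ with the largest $G$-submodule of $V_0$. By (F1) it is a vertex subalgebra containing $\omega$, and $\cW_0=V_0^B$. By Lemma \ref{lem:hw},
\[
e^b\in A\qquad\text{for all }b\in C:=-\sqrt p\,(P_+\cap Q).
\]
An element $a\in A$ acts $\cO$-linearly on local sections of $G\times_BV_\nu(\mu)$ by
\[
(a_{(n)}s)(g)=(g^{-1}a)_{(n)}s(g).
\]
This makes each $H^t(V_\nu(\mu))$ an $A$-module satisfying $g(a_{(n)}s)=(ga)_{(n)}gs$, and it makes $\ev$ an $A$-map. The action commutes with the $Q_{i,\nu}$ because $A\subseteq\ker Q_{i,0}$. Therefore the isomorphism of Theorem \ref{thm1}(2) is $A$-linear.

\section{Main results I: simplicity}

\subsection{Submodules of a lattice module}

Let $M$ be an $A$-module graded by weight and degree, and let $\tp M^\beta$ be the lowest degree part of $M^\beta$. We consider the following property.
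\begin{enumerate}
\item[(T)] Every nonzero $A$-submodule of $M$ contains $\tp M^\beta$ for all sufficiently dominant $\beta$.
\end{enumerate}
Here the submodule need not be graded by weight, and the bound on $\beta$ may depend on it. Property (T) is unaffected by a constant shift of weights, and it passes to nonzero weight-graded submodules.

\begin{lemma}\label{lem:key}
Every $V_\lambda$ has property \textup{(T)}.
\end{lemma}
\begin{proof}
Call a nonzero vector $u$ \textit{pure} if it is homogeneous and lies in a single space $M(\mu)\otimes F$. Its \textit{level} is $\deg u-\deg e^\mu$. For $b\in C$ we have, up to a nonzero constant,
\[
Y(e^b,z)u=z^{(b,\mu)}\,e^b\exp\Big(\sum_{n>0}\frac{b_{(-n)}}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{b_{(n)}}nz^{-n}\Big)u.
\]
The last exponential sends $u$ to a nonzero polynomial in $z^{-1}$, of some degree $s\le\operatorname{level}u$. Hence the lowest power of $z$ in $Y(e^b,z)u$ is $z^{(b,\mu)-s}$, and its coefficient is pure of level $\operatorname{level}u-s$. Moreover, $s=0$ only if $b_{(n)}u=0$ for all $n>0$.

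Let $N\ne0$ be an $A$-submodule. Since $\omega\in A$, it contains a homogeneous vector $v\ne0$. Write $v=\sum_\mu u_\mu$ with $u_\mu\in M(\mu)\otimes F$ pure. Choose $b\in C$ such that the numbers $(b,\mu)$ differ pairwise by more than all the levels of the $u_\mu$. Then the lowest coefficient of $Y(e^b,z)v$ is pure, so $N$ contains pure vectors.

Take a pure $u\in N$ of minimal level. Then $s=0$ for every $b\in C$. As $C$ spans $\h^*$, this forces $u=e^\mu\otimes\xi$ with $\xi\in F$. Taking lowest coefficients again shows that $e^{\mu+b}\otimes\xi\in N$ for all $b\in C$. This proves (T) if $\xi\in\C\mathbf1$, as is automatic in case (I).

Otherwise $\xi'=\phi_{t+1/2}\xi\ne0$ for some $t\ge0$. Fix $b\in C$ with $n=-(\sqrt p\alpha_r,b)>0$. After adding a multiple of $b$ to $\mu$, we may assume $c=(\sqrt p\alpha_r,\mu)\le0$. The vector $a=f_re^b$ lies in $A$. Up to a nonzero constant, the coefficient of $e^{\mu+b+\sqrt p\alpha_r}\otimes\xi'$ in $Y(a,z)u$ is
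\[
z^{(b,\mu)}\operatorname*{Res}_{y=z}\frac{y^{c-t-1}}{(y-z)^n}=\binom{c-t-1}{n-1}z^{(b,\mu)+c-t-n}.
\]
This is nonzero because $c-t-1<0$. So $N$ contains a pure vector of level $\deg\xi'<\deg\xi$, a contradiction.
\end{proof}

\subsection{Simplicity theorem}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
If $l(\sigma_i\sigma)>l(\sigma)$, then
\[
0\le(\sigma\up\lambda,\alpha_i^\vee)=(x_\lambda,\sigma^{-1}\alpha_i^\vee)-(x_{\sigma*\lambda},\alpha_i^\vee)<1.
\]
Hence \eqref{strong} holds. Put $H=H^0(V_\lambda)\subseteq V_\lambda$. It has property (T) by Lemma \ref{lem:key}.

We show that the contragredient module $H^*$ also has (T). Put $\nu=w_0*\lambda$ and $\mu=-w_0\up\lambda-2\rho$. Theorem \ref{thm1}(2) and Serre duality in each degree give
\[
H^*\simeq H^\ell(V_\nu(w_0\up\lambda))^*\simeq H^0(V_\nu^*(\mu)).
\]
These isomorphisms are $A$-linear, because Serre duality is natural for $\cO$-linear maps. We have
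\[
(\mu,\alpha_i^\vee)=(-w_0x_\lambda,\alpha_i^\vee)+(x_\nu,\alpha_i^\vee)-2\le0,
\]
with strict inequality unless $\sigma_i$ fixes $\nu$. By (c) or the dual of \eqref{felder}, the bundle $P_i\times_BV_\nu^*(\mu)$ is therefore an extension of sums of line bundles of degree at most $0$. A section of such a bundle that vanishes at one point is zero. So Lemma \ref{lem:inj} embeds $H^*$ in $V_\nu^*(\mu)$. The $V_0$-module $V_\nu^*$ is irreducible \cite[Proposition 5.3.2]{FHL}, so it is some $V_{\nu'}$ with its weights shifted by a constant. Lemma \ref{lem:key} now gives (T) for $H^*$.

Suppose that $0\ne N\subsetneq H$ is an $A$-submodule, and let $\dot w_0\in G$ represent $w_0$. Apply (T) to the nonzero submodules $\dot w_0^{-1}N\subseteq H$ and $N^\perp\subseteq H^*$. If $\beta\in\lambda^\bullet+Q$ is sufficiently dominant, then so is $-w_0\beta$, and we obtain
\[
N\supseteq\tp H^{w_0\beta},\qquad N^\perp\supseteq\tp\,(H^*)^{-w_0\beta}=(\tp H^{w_0\beta})^*.
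\]
Hence $H^{w_0\beta}=0$, contrary to Lemma \ref{lem:hw}. Thus $H$ is simple.

Finally, $\cW_{\lambda,\beta}\ne0$ by Lemma \ref{lem:hw}. Let $u\colon L_\beta\to H$ be any nonzero element of it, and consider the $G$-map
\[
A\otimes\C[t^{\pm1}]\to\Hom_\C(L_\beta,H),\qquad a\otimes t^n\mapsto a_{(n)}\circ u.
\]
By associativity of vertex operators, its image is the $A$-submodule generated by $u$ \cite[Proposition 4.1]{DM}. Since $u$ is injective, $H$ is simple and $\End_AH=\C$, the density theorem shows that the map is surjective. It remains surjective on $G$-invariants. This says that $u$ generates $\cW_{\lambda,\beta}$ over $\cW_0$, so $\cW_{\lambda,\beta}$ is simple.
\end{proof}

\section{Main results II: W-algebras}

\subsection{Preliminaries on W-algebras}

Write $\bW^k$ for $\bW^k(\g)$ in case (I) and for $\bW^k(\osp(1|2r))$ in case (II). Let $y_1,\dots,y_r$ be homogeneous generators of $\C[\h]^W$. We use the following known results.
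\begin{enumerate}
\item[(W1)] $\bW^k$ is freely generated by even fields of degrees $\deg y_j$, together with an odd field of degree $r+\frac12$ in case (II) \cite{FB,KW}.
\item[(W2)] The Miura map embeds $\bW^k$ in $M(0)\otimes F$ at every level \cite{Nak}. At generic level its image is the joint kernel of screening operators \cite[Theorem B]{Gen}, and these specialize to the $f_i$ at our level. By continuity, $\bW^k\subseteq\cW_0$.
\item[(W3)] Feigin--Frenkel duality identifies $\bW^k$ with $\bW^{\check k}({}^L\g)$ in case (I) \cite[Remark 5.24]{Ar}, and with $\bW^{\check k}(\osp(1|2r))$ in case (II) \cite[Remark 6.5]{Gen}.
\item[(W4)] For dominant $\beta$ and $\check\mu$, the modules $\mathbf T^\kappa_{\beta,\check\mu}$ and $\check{\mathbf T}^{\check\kappa}_{\check\mu,\beta}$, where $r^\vee\kappa\check\kappa=1$, form flat families in the level. Normalized to start with $1$, both have character
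\[
\prod_{n\ge1}(1-q^n)^{-r}\sum_{\sigma\in W}(-1)^{l(\sigma)}q^{(\beta-\sigma\circ\beta,\,\check\mu+\rho^\vee)}.
\]
For irrational $\kappa$, both are the simple module with the highest weight of the Fock module $\pi^\kappa_{\beta-\kappa\check\mu}$ \cite[Sections 2--4]{ArF}.
\end{enumerate}

\subsection{The invariant subalgebra}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
By (W2) and (W3), it suffices to show that $\ch\cW_0\le\ch\bW^k$ coefficientwise. Identify $V_0^0=M(0)\otimes F$ with the free differential superalgebra $R$ on the bosons $\h^*$ and $\phi$, omitting $\phi$ in case (I). Filter $R$ by giving order $1$ to the bosons and their derivatives, and order $\frac12$ to $\phi$ and its derivatives. The symbols of a graded vertex subalgebra span a differential subalgebra of $R$ with the same character.

Let $Z_i$ be the kernel of $f_i\colon V_0^0\to V_0^{-\alpha_i}$, so that $\cW_0=\bigcap_iZ_i$. This map is surjective by (c) or \eqref{felder} and $\mathfrak{sl}_2$-theory. Hence $\ch Z_i=(1-q^{p(x,\alpha_i)})\ch R$ by \eqref{deg}. The algebra $Z_i$ contains the bosons orthogonal to $\alpha_i$ and a Virasoro vector with symbol proportional to $\alpha_i^2$. In case (II) it also contains $\phi$ if $i<r$, and the Neveu--Schwarz supercurrent, with symbol proportional to $\alpha_r\phi$, if $i=r$. These symbols freely generate a differential subalgebra $R_i$ of character $\ch Z_i$. So $R_i$ contains all symbols of $Z_i$.

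Let $u$ be the symbol of an element of $\cW_0$, so that $u\in\bigcap_iR_i$. Let $W$ act on $R$, with $\sigma_r$ negating $\phi$ and the other $\sigma_i$ fixing it. Then $\sigma_i$ fixes $R_i$ pointwise, so $u$ is $W$-invariant. So is $\psi=\phi\prod_\alpha\alpha$, where $\alpha$ runs over the $r$ short positive roots. Up to a constant, the Jacobian of the $y_j$ is $D=\prod_{\alpha>0}\alpha$. By the chain rule there is therefore a unique expansion
\[
u=\sum_Xc_XX,\qquad c_X\in\C[\h][D^{-1}]^W,
\]
where $X$ runs over the monomials in $\partial^ny_j$ $(n\ge1)$ and $\partial^n\psi$ $(n\ge0)$.

The Jacobian of the $y_j$ with respect to the even generators of $R_i$ is proportional to $D/\alpha_i$. Also, $\psi$ is the odd generator of $R_i$ times a divisor of $D/\alpha_i$. Since $u\in R_i$, the chain rule shows that $c_X$ has no pole along $\alpha_i=0$. This holds for all $i$, so by $W$-invariance $c_X$ has no poles at all, and $c_X\in\C[y_1,\dots,y_r]$. Thus $u$ lies in the differential algebra generated by the $y_j$ and $\psi$. By (W1), this algebra has character $\ch\bW^k$.
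\end{proof}

\subsection{Arakawa--Frenkel modules}

\begin{proof}[Proof of Theorem \ref{thm2}(3)]
Take $\kappa=1/p$ and $\check\mu=p\lambda_\bullet$ in (W4). Then $\check\mu+\rho^\vee=px_\lambda$, and the Fock module $\pi^\kappa_{\beta-\kappa\check\mu}$ is $V_\lambda^\beta$. By Lemma \ref{lem:hw}, the top of $\cW_{\lambda,\beta}\subseteq V_\lambda^\beta$ is $\C v_{\lambda,\beta}$. By continuity in $\kappa$, the one-dimensional tops of both Arakawa--Frenkel modules carry the same highest weight as this vector. Each therefore has the simple module $\cW_{\lambda,\beta}$ as a subquotient. Since
\[
d_\lambda(\sigma\circ\beta)-d_\lambda(\beta)=(\beta-\sigma\circ\beta,px_\lambda),
\]
formula \eqref{weyl} shows that all three modules have the same character. Hence they are isomorphic.
\end{proof}

\end{document}
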